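\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Accelerating fronts in kinetic reaction-transport equations\\ with unbounded velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the kinetic Fisher-KPP equation, which couples a velocity-jump process with logistic growth, when the velocities are unbounded. Fronts are then known to accelerate, but the exact rate had been obtained only for Gaussian velocities in dimension one, and only to leading order. We find the invasion time to leading order in every dimension, for every initial datum and for every velocity distribution that is unbounded in all directions. The law is explicit for all radial distributions. For anisotropic ones, the invaded region need not be convex. For tails of the form $\exp(-|v|^\gamma/\gamma)$, with any $\gamma>0$, we locate the front up to a vanishing fraction of its width and prove that its profile is logistic. The position includes a logarithmic delay. It comes from a singular spectral problem, whose eigenvector has a Dirac mass at a velocity that tends to infinity.
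\end{abstract}
\noindent{\bf AMS Class. No:} 35Q92, 45K05, 35B40, 60F10

\section{Introduction}

\subsection*{The model.}

We study the large time behaviour of the solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t f+v\cdot\nabla_x f=M(v)\rho-f+r\rho\,(M(v)-f),&(t,x,v)\in\R_+\times\R^n\times\R^n,\\
f(0,x,v)=M(v)g_0(x,v),
\end{cases}
\end{equation}
where $\rho(t,x)=\int f(t,x,v)\,dv$ and $r>0$. Individuals travel along straight segments, which we call \emph{flights}, and draw a new velocity from $M$ at rate one. They reproduce at rate $r$ and compete locally in space. We write
\[
\sigma:=1+r,
\]
and we make two standing assumptions.
\begin{itemize}
\item[{\bf(H0)}] $M$ is a probability density on $\R^n$, $g_0$ is a Borel function with values in $[0,1]$, and $\iint Mg_0>0$.
\item[{\bf(H1)}] For all $e\in\mathbb S^{n-1}$ and all $R>0$, one has $\int_{\{v\cdot e>R\}}M(v)\,dv>0$.
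\end{itemize}
No moment, symmetry or regularity of $M$ is required. Assumption (H1) is necessary for localized data to spread superlinearly in every direction. By a solution we mean the unique mild solution, which has the form $f=Mg$ with $0\le g\le1$.

\subsection*{Earlier works and related topics}

For bounded velocities, fronts move at constant speed. Travelling waves were studied by Schwetlick \cite{Sch}, by Cuesta, Hittmeir and Schmeiser \cite{CHS}, and by Bouin, Calvez and Nadin \cite{BCN}. Bouin and Caillerie \cite{BC} obtained the spreading speeds in all dimensions through the kinetic Hopf-Cole transformation of \cite{BCal}. In their work the spectral problem at the edge of the front may have no integrable solution. The eigenvector is then the sum of a density and a Dirac mass, as in \cite{Cov,Cai}. They use only the regular part as a corrector, and they account for the Dirac mass by freezing the velocity at the atom. That idea is the starting point of the present paper.

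Unbounded velocities are excluded from \cite{BC}, and much less is known about them. In dimension one, it is proved in \cite{BCN} that spreading is superlinear, and that the front position is of order $t^{3/2}$ when $M$ is Gaussian. Bouin, Calvez, Grenier and Nadin \cite{BCGN} derived a nonlocal Hamilton-Jacobi equation for Gaussian velocities, and deduced the position $(2rt/3)^{3/2}/(1+r)$ to leading order in dimension one. Their scaling argument also predicts the rate $t^{1+1/\gamma}$ for tails $\exp(-|v|^\gamma/\gamma)$. To our knowledge, the rate for a general $M$ and the shape of the front in higher dimensions have remained open. So have the lower order terms and the profile, even in the Gaussian case.

Acceleration is better understood when long jumps are instantaneous. We refer to \cite{Gar,BGHP} for fat-tailed dispersal kernels, to \cite{CR} for fractional diffusion, and to \cite{HR} for the related effect of slowly decaying data. The comparison of an accelerating front with the logistic differential equation comes from this line of work. For branching random walks with stretched exponential steps, the maximum was analysed in \cite{Gan,DGH,DG}. These results rest on the principle of a single big jump, in the refined form that goes back to Nagaev \cite{Nag}. Our Section \ref{sec:sharp} is a kinetic counterpart of them. For run-and-tumble particles without reproduction, the dominance of one flight is described in the physics literature \cite{GM}. Equation \eqref{eq:main} differs from jump models in that a long flight takes time, and for Gaussian tails it takes a fixed fraction of all the time available.

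\subsection*{The invasion law}

We begin with a formal argument. The Dirac mass of \cite{BC} represents individuals that travel without tumbling. When velocities are unbounded, one expects a small number of such flights to account for the whole displacement. Transport and growth should then decouple. A few individuals reach $x$ at some time $s$ with no help from reproduction, and their offspring multiply on the spot by the factor $e^{r(t-s)}$. This leads to the following definition.

\begin{defi}
Let $\rho^\circ$ be the macroscopic density of the solution of \eqref{eq:main} with the reaction term removed, for the same initial datum. We set
\[
d(x):=-\ln\int_0^\infty\!\!\int_{B(x,1)}e^{-rs}\rho^\circ(s,y)\,dy\,ds.
\]
\end{defi}

Our first result says that $x$ is invaded at time $d(x)/r$, to leading order.

\begin{thm}\label{thm:law}
Assume (H0) and (H1). For every $\eps\in(0,1)$, as $t\to\infty$,
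\[
\rho(t,\cdot)\to1\ \text{ uniformly on }\{d\le(1-\eps)rt\},\qquad
\rho(t,\cdot)\to0\ \text{ uniformly on }\{d\ge(1+\eps)rt\}.
\]
\end{thm}

Since no rescaling is involved, the theorem applies equally to thin, heavy and lacunary tails.

\subsection*{Spreading of compactly supported and front-like initial data}

We say that $g_0$ is \emph{compactly supported} if it vanishes for $|x|>R_0$, for some $R_0$. In the main cases of interest, $d$ can be computed.

\begin{prop}\label{prop:explicit}
Assume (H0) and (H1).
\begin{enumerate}[(i)]
\item If $M$ is radial and $g_0$ is compactly supported, then, as $|x|\to\infty$,
\[
d(x)\sim-\ln\left(\frac1{|x|^{n-1}}\int_{\R^n}\frac{M(v)}{|v|}\,e^{-\sigma|x|/|v|}\,dv\right).
\]
\item If $n=1$, $M$ is even and $c\one_{x<-R_0}\le g_0\le\one_{x<R_0}$ with $c>0$, then, as $x\to+\infty$,
\[
d(x)\sim-\ln\int_\R M(v)\,e^{-\sigma x/|v|}\,dv.
\]
\item Let $g_0$ be compactly supported. Suppose that $-\ln M(v)\sim N(v)^\gamma/\gamma$ as $|v|\to\infty$, where $\gamma>0$ and $N$ is continuous, positively homogeneous of degree one, and positive away from $0$. Set $\beta:=\gamma/(1+\gamma)$. Then, as $|x|\to\infty$,
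\[
d(x)\sim D_N(x):=\inf\Big\{\frac1\beta\sum_{i=1}^k\big(\sigma N(x_i)\big)^\beta\ :\ k\ge1,\ x_1+\dots+x_k=x\Big\}.
\]
\end{enumerate}
\end{prop}

In case (iii), the region invaded at time $t$ is thus asymptotic to
\begin{equation}\label{eq:shape}
\frac{(\beta rt)^{1+1/\gamma}}{1+r}\,\mathcal W,\qquad
\mathcal W:=\overline{\Big\{\sum x_i\ :\ \sum N(x_i)^\beta\le1\Big\}}.
\end{equation}
This replaces the Freidlin-G\"artner formula of \cite{BC}. Example \ref{ex:nonconvex} shows that $\mathcal W$ may fail to be convex.

\subsection*{Position and profile of the front}

To go beyond the leading order, we assume the following.
\begin{itemize}
\item[{\bf(H2)}] $M$ is radial and $M(v)\sim c_M|v|^be^{-U(v)}$ as $|v|\to\infty$, where $U(v):=|v|^\gamma/\gamma$, $\gamma>0$, $b\in\R$ and $c_M>0$. The datum $g_0$ is compactly supported, and for each $x$ the limit $g_\infty(x):=\lim_{|v|\to\infty}g_0(x,v)$ exists.
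\end{itemize}
The last condition holds if $g_0$ does not depend on $v$, or if it vanishes for large $v$.

We again argue formally first. The linearized equation has a solution $e^{-\lambda x\cdot e+(r+H)t}Q(dv)$, with $Q$ a probability measure, if
\begin{equation}\label{eq:spectral}
(\sigma+H-\lambda v\cdot e)\,Q=\sigma M.
\end{equation}
There is no such $Q$ for any $\lambda>0$, because the factor on the left changes sign. Following \cite{BC}, we keep the regular part $\sigma M/(\sigma+H-\lambda v\cdot e)$ for moderate velocities, and we place an atom where the factor vanishes, at the velocity $(\sigma+H)e/\lambda$. The regular part determines $H$. In contrast with \cite{BC}, the atom lies far out in the tail of $M$, so populating it costs a factor $e^{-U((\sigma+H)/\lambda)}$. The front should follow the most advanced of the resulting planar waves.

\begin{defi}\label{def:H}
Consider the unique formal power series in $\lambda$, without constant term, that solves
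\[
\int_{\R^n}\frac{\sigma M(v)}{\sigma+H-\lambda v_1}\,dv=1
\]
when the integrand is expanded in powers of $\lambda v_1-H$. We denote by $H(\lambda)$ the even polynomial formed by its terms of degree at most $\gamma$. With $\beta=\gamma/(1+\gamma)$, we introduce the scales
\[
v_t:=(\beta rt)^{1/\gamma},\qquad s_t:=\frac{\beta rt}\sigma,\qquad x_t:=s_tv_t,\qquad\lambda_t:=\frac\sigma{v_t},
\]
and we set
\[
\Lambda(t,\lambda):=t\big(r+H(\lambda)\big)-U\Big(\frac{\sigma+H(\lambda)}\lambda\Big),\qquad
X(t):=\max_{\lambda_t/2\le\lambda\le2\lambda_t}\frac{\Lambda(t,\lambda)}\lambda .
\]
\end{defi}

\begin{thm}\label{thm:sharp}
Assume (H0) and (H2). The number
\[
m:=\int_{\R^n}g_\infty(x)\,dx+\sigma\int_0^\infty\!\!\int_{\R^n}e^{-rs}\rho(s,x)\,dx\,ds
\]
is positive and finite. Set
\[
A(t):=m\,c_M\sqrt{\frac{2\pi\sigma}{1+\gamma}}\;s_t^{\frac12-n}\,v_t^b,\qquad Y(t):=X(t)+\frac{\ln A(t)}{\lambda_t}.
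\]
Then
\[
\lim_{t\to\infty}\ \sup_{x\in\R^n}\left|\rho(t,x)-\frac1{1+e^{\lambda_t(|x|-Y(t))}}\right|=0.
\]
\end{thm}

For the standard Gaussian distribution on $\R^n$, this gives
\begin{equation}\label{eq:gauss}
Y(t)=\frac{(2rt/3)^{3/2}}{1+r}-\frac{(2rt/3)^{1/2}}{1+r}\left[\Big(n-\frac12\Big)\ln t-C_0+o(1)\right],
\end{equation}
where $C_0$ is computed in Example \ref{ex:gauss}. When $n=1$, the first term is the one found in \cite{BCGN}. Theorem \ref{thm:sharp} gives the arrival time of every level set up to $o(1)$, which is the precision of Bramson's theorem \cite{Bra} for the classical Fisher-KPP equation. The initial datum enters only through $m$. We do not claim this precision outside (H2).

Section \ref{sec:law} contains the proofs of Theorem \ref{thm:law} and Proposition \ref{prop:explicit}. Section \ref{sec:sharp} treats the spectral problem and proves Theorem \ref{thm:sharp}. The letters $c$ and $C$ denote positive constants that do not depend on $(t,x)$.

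\section{The invasion law}\label{sec:law}

In this section we prove two lower bounds, deduce Theorem \ref{thm:law}, and then compute $d$.

\subsection{Preliminary estimates}

The equation for $g$ can be written in either of the forms
\begin{align}
\partial_tg+v\cdot\nabla_xg+g&=(\sigma-rg)\rho,\label{eq:g1}\\
\partial_tg+v\cdot\nabla_xg+\sigma g&=F(\rho,g):=\sigma\rho+rg(1-\rho).\label{eq:g2}
\end{align}
On $[0,1]^2$ we have $0\le\partial_\rho F\le\sigma$ and $0\le\partial_gF\le r$. For $s>0$, define
\[
j(s,y):=e^{-s}s^{-n}M(y/s),\qquad\rho_1(s,y):=e^{-s}\int M(v)g_0(y-sv,v)\,dv.
\]
The function $j$ is the probability density of the duration and displacement of one flight. We extend all functions by zero to negative times and convolve in space and time. The Duhamel formula for \eqref{eq:g1} gives
\begin{equation}\label{eq:renewal}
\rho_1+j*\rho\le\rho\le\rho_1+\sigma\,j*\rho,\qquad\text{so that}\qquad\rho\ge\sum_{k\ge0}j^{*k}*\rho_1=\rho^\circ.
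\end{equation}
We write $\hat u(y):=\int_0^\infty e^{-rs}u(s,y)\,ds$ and $J:=\hat j$. Then
\begin{equation}\label{eq:resolvent}
\int J=\frac1\sigma<1,\qquad\hat\rho^\circ=\sum_{k\ge0}J^{*k}*\hat\rho_1,\qquad e^{-d(x)}=\int_{B(x,1)}\hat\rho^\circ.
\end{equation}
Finally, let $\Gamma:=\sum_{k\ge1}2^{-k}j^{*k}$. By \eqref{eq:renewal}, we have $\rho\ge\Gamma*\rho$ and $\rho^\circ\ge\Gamma*\rho^\circ$.

\begin{lem}\label{lem:cheap}
For every $R>0$ there is $c>0$ such that $\Gamma(s,y)\ge c\,s^{-n}e^{-s}$ whenever $s\ge1$ and $|y|\le Rs$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:cheap}]
We have $j^{*k}=e^{-s}h_k$, where $h_k=h_1^{*k}$ is positively homogeneous of degree $k-1-n$. Let $O$ be the set of points near which some $h_k$ is bounded below by a positive constant. This set is an open cone and is stable under addition, so it is convex.

Let $v$ belong to the support of the measure $M\,dv$, and let $B$ be a small ball centred at $(\frac12,\frac v2)$. The convolution of $\min(h_1,1)\one_B$ with itself is continuous, is not identically zero, and vanishes outside $B+B$. Hence $(1,v)\in\overline O$. By (H1), the convex hull of the support is $\R^n$, so $O$ contains $\{1\}\times\R^n$. The lemma follows from the compactness of $\{1\}\times\overline{B(0,R)}$ and from homogeneity.
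\end{proof}

In particular $d$ is finite everywhere. Moreover, for all $R,\eta>0$ and all large $t$,
\begin{equation}\label{eq:cheap}
\Gamma\ge e^{-3\eta t}\quad\text{on }[\eta t,2\eta t]\times B(0,3Rt).
\end{equation}
Thus a displacement of order $t$ costs nothing at the exponential scale. The next lemma describes growth on the spot. We set $M_R:=\int_{|v|\le R}M$ and $r_R:=\sigma M_R-1$, so that $r_R\to r$ as $R\to\infty$.

\begin{lem}\label{lem:growth}
Let $r_R>0$ and $1\le t_0\le t$. If $\rho\ge\kappa>0$ on $[t_0-1,t_0]\times\overline{B(x,R(t-t_0+1))}$, then
\[
\frac1{\rho(t,x)}\le\frac r{r_R}+\frac{2\sigma}\kappa\,e^{-r_R(t-t_0)}.
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:growth}]
By \eqref{eq:g1}, we have $g(t_0,y,v)\ge\kappa/2$ for $|y-x|\le R(t-t_0)$ and $|v|\le R$. Let $q$ solve $q'+\sigma q=F(M_Rq,q)$, that is $q'=r_Rq-rM_Rq^2$, with $q(t_0)=\kappa/2$. It takes values in $[0,1]$.

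Let $\Delta(\theta)$ be the supremum of $(q(\theta)-g(\theta,y,v))_+$ over $|y-x|\le R(t-\theta)$ and $|v|\le R$. Backward characteristics with $|v|\le R$ stay in this cone, and there $\rho\ge M_Rq-\Delta$. By \eqref{eq:g2} and the monotonicity of $F$, we get $\Delta(\theta)\le C\int_{t_0}^\theta\Delta$. Hence $\Delta=0$ and $\rho(t,x)\ge M_Rq(t)$. It remains to solve the linear equation satisfied by $1/q$ and to use $1/M_R<\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}

All the estimates below are uniform in $x$ and hold for large $t$.

\medskip
\noindent{\bf \# First case: $d(x)\le(1-\eps)rt$.}

\medskip
\noindent Since $\rho\ge\rho^\circ$, we have $\int_0^\infty\int_{B(x,1)}e^{-rs}\rho\ge e^{-(1-\eps)rt}$. As $\rho\le1$, the times $s\ge(1-\eps/2)t$ contribute less than half of this bound. So there is an integer $k\le(1-\eps/2)t$ such that
\[
\int_k^{k+1}\!\!\int_{B(x,1)}\rho\ge\frac1{2t}\,e^{rk-(1-\eps)rt}.
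\]
Fix $R$ large and $\eta<\eps/4$, and set $t_0:=k+2\eta t$. By $\rho\ge\Gamma*\rho$ and \eqref{eq:cheap}, the assumption of Lemma \ref{lem:growth} holds with $\kappa=e^{rk-(1-\eps)rt-4\eta t}$. Moreover,
\[
\kappa\,e^{r_R(t-t_0)}\ge\exp\Big(\big[\eps r-(r-r_R)-(4+2r)\eta\big]t\Big).
\]
This tends to infinity if $\eta$ is small and $R$ is large. Hence $\rho(t,x)\ge r_R/r-o(1)$, and we let $R\to\infty$.

\medskip
\noindent{\bf \# Second case: $d(x)\ge(1+\eps)rt$.}

\medskip
\noindent For $L>0$, let $I:=\int_0^t\int_{B(x,L)}\rho$. From \eqref{eq:renewal} and $\rho\le1$,
\[
\rho(t,x)\le e^{-t}+\sigma\big\|(j-L\one_{|y|<L})_+\big\|_{L^1}+\sigma LI.
\]
The middle term is small for large $L$. It is therefore enough to prove that $I\to0$ for each fixed $L$.

Let $(S_l)$ and $(V_l)$ be independent random variables, with $S_l$ exponential of rate $\sigma$ and $V_l$ of law $M$. The pair $(S_l,S_lV_l)$ has density $\sigma e^{-rs}j$. Iterating the upper bound in \eqref{eq:renewal} yields
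\begin{equation}\label{eq:I}
I\le e^{rt}\sum_{k\ge0}\E\left[\one_{S_1+\dots+S_k\le t}\int_{B(x,L)}\hat\rho_1\Big(y-\sum_{l\le k}S_lV_l\Big)dy\right].
\end{equation}
The inner integral is bounded. We have $\mathbb P(S_1+\dots+S_k\le t)\le e^{\sigma t}2^{-k}$. We may thus fix $k_0\ge1$ such that the terms with $k>k_0t$ contribute at most $Ce^{-rt}$ to the right-hand side.

Let $\eta\in(0,1)$, and say that the flight $l$ is fast if $|V_l|>R$. For $k\le k_0t$, the probability of having more than $\eta t$ fast flights is at most $2^{k_0t}(1-M_R)^{\eta t}$. We choose $R$ so large that this is at most $e^{-2rt}$.

Suppose now that exactly $i\le\eta t$ flights are fast. The other flights cover a distance at most $Rt$. The corresponding part of the expectation in \eqref{eq:I} is therefore at most
\[
\binom ki\sigma^i\int_{B(x,2Rt)}J^{*i}*\hat\rho_1,\qquad\text{and}\qquad\binom ki\sigma^i\le\Big(\frac{e\sigma k_0}\eta\Big)^{\eta t}.
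\]
By \eqref{eq:resolvent}, $\hat\rho^\circ\ge\hat\Gamma*J^{*i}*\hat\rho_1$. By \eqref{eq:cheap}, $\hat\Gamma\ge e^{-(3+2r)\eta t}$ on $B(0,3Rt)$. So the last integral is at most $Ce^{(3+2r)\eta t-d(x)}$. Altogether,
\[
I\le Cte^{-rt}+Ct^2\exp\Big(\Big[-\eps r+(3+2r)\eta+\eta\ln\frac{e\sigma k_0}\eta\Big]t\Big),
\]
which tends to zero if $\eta$ is small. \qed

\subsection{Proof of Proposition \ref{prop:explicit}: rate of expansion}

Let $G:=\sum_{k\ge1}J^{*k}$. For compactly supported data, $\hat\rho_1\le J*\one_{|y|\le R_0}$, and $\hat\rho_1$ has positive mass on some ball. Hence \eqref{eq:resolvent} provides $R_1>0$ such that
\begin{equation}\label{eq:dG}
c\inf_{B(x,R_1)}G\le e^{-d(x)}\le C\int_{B(x,R_1)}G.
\end{equation}

We start with (i). In polar coordinates,
\[
J(y)=\frac{\mathsf j(|y|)}{|\mathbb S^{n-1}|\,|y|^{n-1}}=:e^{-\psi(|y|)},\qquad
\mathsf j(\ell):=\int\frac{M(v)}{|v|}\,e^{-\sigma\ell/|v|}\,dv.
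\]
A mixture of exponentials is log-convex. So $\psi$ is concave and increases to $+\infty$. Also $\psi'\to0$ at infinity, because the support of $M$ is unbounded. Since $G\ge J$, \eqref{eq:dG} gives $d(x)\le\psi(|x|)+C$ for large $|x|$.

For the converse we adapt Pitman's argument for subexponential laws \cite{Pit}. Fix $\eps\in(0,1)$. The quantity $-\mathsf j'/\mathsf j$ is an average of $\sigma/|v|$, and Jensen's inequality gives
\[
\mathsf j(\ell)\,e^{(1-\eps)\ell\psi'(\ell)}\le e^{n}\,\mathsf j(\eps\ell).
\]
The right-hand side is integrable on $(0,\infty)$. Let $\psi_L$ be equal to $\psi$ on $[L,\infty)$, and to the tangent of $\psi$ at $L$ on $[0,L]$. By dominated convergence, for large $L$,
\[
q:=\int e^{(1-\eps)|y|\psi_L'(|y|)}J(y)\,dy<1.
\]
Suppose that $y_1+\dots+y_k\in B(x,R_1)$ and that $y_1$ is the longest of these vectors. By concavity,
\[
\psi_L(|x|-R_1)\le\psi_L(|y_1|)+\sum_{i\ge2}|y_i|\,\psi_L'(|y_i|).
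\]
The integrals of $e^{(1-\eps)\psi_L(|y|)}J(y)$ over balls of radius $R_1$ are uniformly bounded. Integrating first in the longest vector, we obtain
\[
e^{(1-\eps)\psi_L(|x|-R_1)}\int_{B(x,R_1)}J^{*k}\le Ck\,q^{k-1}.
\]
Summing over $k$ gives $d(x)\ge(1-\eps)\psi(|x|)-C$, which proves (i).

For (ii) and (iii) we use the following fact. If $D\ge0$ is continuous and subadditive, with $D(0)=0$ and $D(x)=o(|x|)$ at infinity, then
\begin{equation}\label{eq:weight}
\int e^DJ<\infty\quad\Longrightarrow\quad\int e^DG<\infty.
\end{equation}
Indeed, $D_\eta(x):=\inf_y\{D(x-y)+\eta|y|\}$ is subadditive, and $D-C_\eta\le D_\eta\le\min(D,\eta|\cdot|)$. By dominated convergence, $\int e^{D_\eta}J<1$ for small $\eta$. We conclude by summing $\int e^{D_\eta}J^{*k}\le(\int e^{D_\eta}J)^k$.

We turn to (ii). Let $\bar\psi(\ell):=-\ln\int Me^{-\sigma\ell/|v|}dv$. This function is concave, increasing and sublinear, it vanishes at $0$, and $\sigma\int_{|y|>\ell}J=e^{-\bar\psi(\ell)}$. Hence \eqref{eq:weight} applies to $D=(1-\eps)\bar\psi(|\cdot|)$. The result then follows from
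\[
c\int_{x+R_0}^\infty J\le\hat\rho^\circ(x)\le\int_{x-R_0}^\infty G.
\]

We finish with (iii). An elementary minimization gives
\begin{equation}\label{eq:oneflight}
\min_{s>0}\Big\{\sigma s+\frac1\gamma N\Big(\frac ys\Big)^\gamma\Big\}=\frac1\beta\big(\sigma N(y)\big)^\beta.
\end{equation}
The function $D_N$ is subadditive, homogeneous of degree $\beta$ and comparable to $|x|^\beta$, hence continuous. By \eqref{eq:oneflight}, $D_N(sv)\le\sigma s+N(v)^\gamma/\gamma$. So \eqref{eq:weight} applies to $(1-\eps)D_N$, and \eqref{eq:dG} yields $d\ge(1-\eps)D_N-C$.

Conversely, restrict the integral defining $J$ to a unit interval at the minimizer in \eqref{eq:oneflight}. This shows that $-\ln J(y)\le(1+o(1))\beta^{-1}(\sigma N(y))^\beta$ as $|y|\to\infty$. Let $|x|\to\infty$ with $x/|x|\to e$, and write $e=x_1+\dots+x_k$ with fixed nonzero $x_i$. Using $G\ge J^{*k}$ in \eqref{eq:dG}, we get
\[
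d(x)\le(1+o(1))\,|x|^\beta\,\frac1\beta\sum_i\big(\sigma N(x_i)\big)^\beta.
\]
It remains to take the infimum over the decompositions of $e$. \qed

\begin{example}
Let $M$ be radial and $g_0$ compactly supported. If $M(v)$ is comparable to $|v|^{-n-\alpha}$ at infinity, with $\alpha>0$, then $d(x)\sim(n+\alpha)\ln|x|$. The front is at $\ln|x|\sim rt/(n+\alpha)$. If $M(v)$ is proportional to $\exp(-e^{|v|})$, then $d(x)\sim\sigma|x|/\ln|x|$. The front is at $|x|\sim\frac r{1+r}\,t\ln t$.
\end{example}

\begin{example}\label{ex:nonconvex}
Let $M(v)$ be proportional to $\exp(-\sum_i|v_i|^\gamma/\gamma)$. Since $\beta<\min(1,\gamma)$, the function $N^\beta$ is subadditive. Thus $\mathcal W=\{\sum_i|x_i|^\gamma\le1\}$ in \eqref{eq:shape}. This set is not convex when $\gamma<1$ and $n\ge2$.
\end{example}

\section{Position and profile of the front}\label{sec:sharp}

From now on we assume (H0) and (H2). We use the notation
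\[
D(x):=\frac{(\sigma|x|)^\beta}\beta,\qquad e:=\frac x{|x|},\qquad R:=\delta v_t\quad\text{with}\quad\delta:=\frac{\beta r}{10\sigma}.
\]
Note that $D(x)=rt$ when $|x|=x_t$, that $v_t^\gamma=\sigma s_t$, and that $\sigma/(2R)\ge5\lambda_t/\beta$. A flight is \emph{slow} if its speed is at most $R$, and \emph{fast} otherwise. Statements made ``for $|x|\sim x_t$'' are understood along any sequence $(t,x)$ such that $t\to\infty$ and $|x|/x_t\to1$.

Let $(V_\theta)_{\theta\ge0}$ be the stationary process whose value is redrawn from $M$ at rate $\sigma$, and let $Z_\theta:=\int_0^\theta V$. We denote by $\nu_u$ the law of $Z_u$ restricted to the event that all flights in $[0,u]$ are slow.

\subsection{The spectral problem}

\subsubsection{The regular part and the atom}

We first solve \eqref{eq:spectral} on the slow velocities.

\begin{lem}\label{lem:spectral}
For large $t$ and $|p|\le\sigma/(2R)$, there is a unique $H_R(p)\in(-\sigma/4,\sigma/4)$ such that
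\[
\int_{|v|\le R}\frac{\sigma M(v)}{\sigma+H_R(p)-v\cdot p}\,dv=1.
\]
The function $H_R$ is radial. Uniformly in $p$ and in $u\ge0$, as $t\to\infty$,
\begin{gather}
H_R(p)=H(|p|)+o(1/t),\qquad\nabla H_R(p)=o(1),\qquad|\nabla^2H_R(p)|\le C,\label{eq:HR}\\
\int e^{p\cdot y}\,\nu_u(dy)=(1+o(1))\,e^{uH_R(p)}.\label{eq:mgf}
\end{gather}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:spectral}]
Let $\mathcal I(h,p)$ be the integral above with $h$ in place of $H_R(p)$. For $|h|\le\sigma/4$, the denominator lies in $[\sigma/4,7\sigma/4]$. All moments of $M$ are finite, so each derivative of $\mathcal I$ is bounded uniformly in $R$, and $\partial_h\mathcal I\le-c$. The truncation changes each moment by less than any power of $1/R$. Taylor's formula and Definition \ref{def:H} therefore give
\[
\mathcal I(H(|p|),p)=1+O\big(R^{-\lfloor\gamma\rfloor-1}\big)=1+o(1/t).
\]
This proves existence, uniqueness and the first estimate in \eqref{eq:HR}. The other two follow from implicit differentiation and from $\nabla H_R(0)=0$.

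On $L^2(B(0,R),M\,dv)$, consider the symmetric operator
\[
\phi\mapsto(v\cdot p-\sigma-H_R(p))\,\phi+\sigma\langle1,\phi\rangle.
\]
It generates a positive semigroup $\mathcal S_u$, and $e^{-uH_R(p)}\int e^{p\cdot y}\nu_u(dy)=\langle1,\mathcal S_u1\rangle$. The corrector $q(v):=\sigma/(\sigma+H_R(p)-v\cdot p)$ satisfies $\mathcal S_uq=q$ and $\frac12\le q\le4$. Hence $0\le\mathcal S_u1\le8$ and $\langle q,\mathcal S_u1\rangle=\langle q,1\rangle=1$. It follows that $|\langle1,\mathcal S_u1\rangle-1|\le8\langle|q-1|,1\rangle=o(1)$.
\end{proof}

The Hopf-Cole phase at the edge of the front will be the envelope of planar phases
\[
\varphi(t,x):=\min_{\lambda_t/2\le\lambda\le2\lambda_t}\big\{\lambda|x|-\Lambda(t,\lambda)\big\}.
\]
It increases with $|x|$ and vanishes at $|x|=X(t)$. Part (iii) of the next lemma locates the atom $v_*$.

\begin{lem}\label{lem:phase}
We have $X(t)\sim x_t$. For $|x|\sim x_t$, we have $\varphi(t,x)=o(t)$, and the following hold.
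\begin{enumerate}[(i)]
\item If $\theta\sim t$ and $|y|\sim x_t$, then
$\varphi(\theta,y)-\varphi(t,x)=(r+o(1))(t-\theta)+(1+o(1))\lambda_t(|y|-|x|)$.
\item If $\lambda_t(|x|-X(t))=O(\ln t)$, then $\varphi(t,x)=\lambda_t(|x|-X(t))+o(1)$.
\item There are vectors $p\sim\lambda_te$ and $v_*\sim v_te$, both parallel to $e$, and a time $s_*\sim s_t$, such that
\begin{gather}
\sigma+H_R(p)-v_*\cdot p=0,\qquad\nabla U(v_*)=s_*p,\qquad x=s_*v_*+(t-s_*)\nabla H_R(p),\label{eq:saddle}\\
\varphi(t,x)=p\cdot x-t\big(r+H_R(p)\big)+U(v_*)+o(1).\label{eq:phiR}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:phase}]
With $\lambda=\ell\lambda_t$ and $|x|=\xi x_t$, we have
\[
\frac{\lambda|x|-\Lambda(t,\lambda)}{rt}=\beta\Big(\ell\xi+\frac{\ell^{-\gamma}}\gamma\Big)-1+O(t^{-2/\gamma}).
\]
For $\xi=1$, the main term has a unique minimum, at $\ell=1$. This minimum is nondegenerate and equals $0$. Hence $\varphi=o(t)$ and $X(t)=x_t(1+O(t^{-2/\gamma}))$, and every minimizer satisfies $|\ell-1|^2\le C(|\xi-1|+t^{-2/\gamma})$.

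To prove (i), use the minimizer at each of the two points as a competitor at the other. To prove (ii), do the same with $\theta=t$ and $|y|=X(t)$, and note that both minimizers are then $\lambda_t(1+O(t^{-c}))$.

For (iii), replace $H(\lambda)$ by $H_R(\lambda e)$ in $\Lambda$. By \eqref{eq:HR}, this changes $\Lambda$ by $o(1)$. Let $\lambda$ minimize the modified function. Then $\lambda\sim\lambda_t$, so $\lambda$ is an interior point. Set $p:=\lambda e$, $v_*:=(\sigma+H_R(p))e/\lambda$ and $s_*:=|v_*|^{\gamma-1}/\lambda$. The last identity in \eqref{eq:saddle} is the first order condition for $\lambda$, and the other claims are immediate.
\end{proof}

\subsubsection{Examples}

\begin{example}
With $\mu_k:=\int v_1^kM$, the series of Definition \ref{def:H} begins with $\mu_2\lambda^2/\sigma+(\mu_4-2\mu_2^2)\lambda^4/\sigma^3$. If $\gamma<2$, then $H=0$ and $X(t)=x_t$. If $\gamma\ge2$, then $X(t)$ also depends on the moments of $M$ of order at most $\gamma$.
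\end{example}

\begin{example}\label{ex:gauss}
For the standard Gaussian, $\gamma=2$, $b=0$, $c_M=(2\pi)^{-n/2}$ and $H(\lambda)=\lambda^2/\sigma$. Then
\[
\frac{\Lambda(t,\lambda)}\lambda=\Big(\frac{rt}\lambda-\frac{\sigma^2}{2\lambda^3}\Big)+\frac1\lambda\Big(\frac{t\lambda^2}\sigma-1\Big)-\frac\lambda{2\sigma^2}.
\]
The first bracket has maximum $x_t$, attained at $\lambda_t$. Hence $\lambda_t(X(t)-x_t)\to\frac{3+r}{2r}$. This gives \eqref{eq:gauss} with
\[
C_0=\frac{3+r}{2r}+\ln\left(m\,(2\pi)^{\frac{1-n}2}\sqrt{\frac\sigma3}\,\Big(\frac{2r}{3\sigma}\Big)^{\frac12-n}\right).
\]
\end{example}

\subsection{Reduction to a single fast flight}

The function $w=e^{-rt}g$ solves $\partial_tw+v\cdot\nabla_xw=\sigma(\int Mw-w)-r\rho w$. Iterating the Duhamel formula gives the Feynman-Kac representation
\begin{equation}\label{eq:FK}
\rho(t,x)=e^{rt}\,\E\left[g_0(\omega_0,V_0)\exp\Big(-r\int_0^t\rho(\theta,\omega_\theta)\,d\theta\Big)\right],\qquad\omega_\theta:=x-Z_t+Z_\theta.
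\end{equation}
Only trajectories with $|Z_t-x|\le R_0$ contribute.

We shall use twice the following elementary bound. Let $W\le\overline W$ be nonnegative functions of the duration $S$ and the velocity $V$ of a flight. Let $\Pi_t$ be the product of $W$ over the flights completed before time $t$, multiplied by the value of $\overline W$ on the whole flight in progress at time $t$. Sum over the number $k$ of completed flights and use $\one_{S_1+\dots+S_k\le t}\le e^{\eta(t-S_1-\dots-S_k)}$. For every $\eta>0$, this gives
\begin{equation}\label{eq:product}
\E\,\Pi_t\le e^{\eta t}\;\E\overline W\;\sum_{k\ge0}\big(\E[e^{-\eta S}W]\big)^k.
\end{equation}

\begin{lem}\label{lem:crude}
For every $\eps\in(0,1)$, one has $\rho(t,x)\le C_\eps\,e^{(r+\eps)t-(1-\eps)D(x)}$ for all $(t,x)$. In particular $\int\rho(t,x)\,dx\le C(1+t)^{n/\beta}$, and $0<m<\infty$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:crude}]
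The function $\widetilde D:=\min((1-\eps)D,\kappa|\cdot|)$ is concave and increasing in $|x|$, hence subadditive. Take $W=\overline W=e^{\widetilde D(SV)}$. Since $D(SV)\le\sigma S+U(V)$, dominated convergence shows that $\E[e^{-\eps S}W]<1$ for small $\kappa>0$. Then \eqref{eq:product} gives $\E e^{\widetilde D(Z_t)}\le Ce^{\eps t}$. The first claim follows from \eqref{eq:FK}, Markov's inequality and $\widetilde D\ge(1-\eps)D-C$. The other claims follow from $0\le\rho\le1$ and (H0).
\end{proof}

Let $E_\eps$ be the event that exactly one flight in $[0,t]$ is fast, and that its starting time $\tau$, its duration $s$ and its velocity $v$ satisfy
\begin{equation}\label{eq:E}
|s-s_t|\le\eps s_t,\qquad|v-v_te|\le\eps v_t,\qquad\tau\le\sqrt\eps\,t.
\end{equation}
Durations are counted within $[0,t]$. Since $s_t/t<1$, for small $\eps$ this flight ends before time $t$.

\begin{lem}\label{lem:one}
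Let $|x|\sim x_t$ and let $\eps>0$ be small. The trajectories outside $E_\eps$ contribute at most $e^{-ct}$ to the right-hand side of \eqref{eq:FK} for large $t$, with $c=c(\eps)>0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:one}]
Let $(s_i,v_i)_{i\ge1}$ be the durations and velocities of the fast flights, and let $Z^{\rm sl}$ be the total displacement during the slow ones. Set
\[
\Sigma:=\sum_i\big(\sigma s_i+U(v_i)\big)+\frac{2\lambda_t}\beta\,(Z^{\rm sl}\cdot e)_+.
\]
Let $\eta\in(0,1)$, and let $p'$ be either $0$ or $2(1-\eta)\lambda_te/\beta$. We apply \eqref{eq:product} with $W=e^{(1-\eta)(\sigma S+U(V))}$ on fast flights, $W=e^{Sp'\cdot V}$ on slow flights, and $\overline W=e^{(1-\eta)(\sigma S+U(V))}+e^{\sigma S/2}$. By dominated convergence, $\E[e^{-\eta S}W]\to\sigma/(\sigma+\eta)<1$. Adding the bounds for the two values of $p'$, we get $\E e^{(1-\eta)\Sigma}\le Ce^{\eta t}$. As $\eta$ is arbitrary, for each $c_1>0$ the event $\{\Sigma>(r+c_1)t\}$ makes an exponentially small contribution to \eqref{eq:FK}.

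Consider now a sequence of trajectories with $|Z_t-x|\le R_0$ and $\Sigma\le(r+o(1))t$. Each fast flight adds at least $R^\gamma/\gamma\ge ct$ to $\Sigma$, so the number of fast flights is bounded. Let $a_i:=s_i|v_i|/x_t$ and $a_0:=(Z^{\rm sl}\cdot e)_+/x_t$. By \eqref{eq:oneflight},
\[
a_0+\sum_{i\ge1}a_i\ge1-o(1),\qquad2a_0+\sum_{i\ge1}a_i^\beta\le\frac\Sigma{rt}\le1+o(1).
\]
Since $\beta<1$, this forces $a_0\to0$ and, after relabelling, $a_1\to1$. That flight alone adds $(r-o(1))t$ to $\Sigma$, so there is no other fast flight. The minimizer in \eqref{eq:oneflight} is unique, hence $s_1\sim s_t$ and $|v_1|\sim v_t$. Finally $s_1v_1\cdot e\ge(1-o(1))x_t$, so $v_1/v_t-e\to0$. Therefore, if $c_1=c_1(\eps)$ is small, every contributing trajectory with $\Sigma\le(r+c_1)t$ has exactly one fast flight, and this flight satisfies the first two conditions in \eqref{eq:E}.

It remains to rule out a late start, and here the saturation is essential. Condition on a change of velocity at time $\tau$ and on the trajectory after $\tau$. By \eqref{eq:FK}, the factors that concern $[0,\tau]$ then have mean $e^{-r\tau}\rho(\tau,\omega_\tau)\le e^{-r\tau}$. A given flight satisfies the first two conditions in \eqref{eq:E} with probability at most $e^{-(r-C\eps)t}$. So starting times $\tau>\sqrt\eps\,t$ contribute at most $\sigma t\,e^{(C\eps-r\sqrt\eps)t}$, which is exponentially small for small $\eps$.
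\end{proof}

\subsection{The edge of the front}

We now combine the regular part and the atom. Let $K(t,x):=A(t)e^{-\varphi(t,x)}$.

\begin{prop}\label{prop:edge}
For $|x|\sim x_t$, one has $\rho(t,x)\le(1+o(1))K(t,x)$. If moreover $K(t,x)$ stays bounded, then $\rho(t,x)\ge\big(e^{-6K(t,x)}-o(1)\big)K(t,x)$.\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:edge}]
Let $p$, $v_*$ and $s_*$ be given by Lemma \ref{lem:phase}, and write $h:=H_R(p)$ and $\bar v:=\nabla H_R(p)$.

\medskip
\noindent{\bf \# Step 1: decomposition of the trajectories.}

\medskip
\noindent We have $K(t,x)=e^{o(t)}$. By Lemma \ref{lem:one} and a diagonal argument, there is $\eps_t\to0$ such that the trajectories outside $E_{\eps_t}$ contribute $o(K)$ to \eqref{eq:FK}.

Let $P_R(\tau,y_1)$ be the expectation in \eqref{eq:FK} at the point $(\tau,y_1)$, restricted to trajectories with slow flights only. Then $P_R(\tau,y_1)\le\nu_\tau(\overline{B(y_1,R_0)})$, and $P_R$ increases to $e^{-r\tau}\rho$ as $R\to\infty$.

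Consider a trajectory with exactly one fast flight, which ends before time $t$. Let $y_1=\omega_\tau$ be the starting point of this flight. Let $u=t-\tau-s$ be the time left after it, and let $y$ be the displacement during that time. Then $v=(x-y_1-y)/s$. We change variables from $v$ to $y_1$. The contribution of these trajectories to \eqref{eq:FK} is
\begin{equation}\label{eq:mainterm}
\iiint\sigma s^{-n}e^{rt-\sigma s}M(v)\,\Theta\ \nu_u(dy)\,ds\,\mu(d\tau,dy_1),
\end{equation}
where
\[
\mu(d\tau,dy_1):=g_0(y_1,v)\,\delta_0(d\tau)\,dy_1+\sigma P_R(\tau,y_1)\,d\tau\,dy_1,
\]
and $\Theta\in[0,1]$ is the conditional mean of $\exp(-r\int_\tau^t\rho(\theta,\omega_\theta)\,d\theta)$. The factor $g_0(y_1,v)$ tends to $g_\infty(y_1)$ and is dominated by $\one_{|y_1|\le R_0}$.

\medskip
\noindent{\bf \# Step 2: expansion around the atom.}

\medskip
\noindent In this step we assume that $s\sim s_t$ and $v/v_t-e\to0$, as is the case on $E_{\eps_t}$. By \eqref{eq:phiR} and the first identity in \eqref{eq:saddle},
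\begin{equation}\label{eq:exponent}
rt-\sigma s-U(v)=-\varphi(t,x)+(p\cdot y_1-\tau h)+(p\cdot y-uh)-\Xi+o(1),
\end{equation}
where $\Xi:=U(v)-U(v_*)-s\,p\cdot(v-v_*)$. Introduce
\[
a:=\frac{s-s_*}{\sqrt{s_t}},\qquad\xi:=\frac{\sqrt{s_t}}{v_t}(v-v_*),\qquad\zeta:=\frac{(y-u\bar v)+(y_1-\tau\bar v)}{v_t\sqrt{s_t}}.
\]
The third identity in \eqref{eq:saddle} reads
\[
\xi=-\frac{s_t}s\Big(a\,\frac{v_*-\bar v}{v_t}+\zeta\Big).
\]
The second identity, Taylor's formula and $v_t^\gamma=\sigma s_t$ give
\[
\Xi=\frac\sigma2\big(|\xi|^2+(\gamma-2)(\xi\cdot e)^2\big)-\sigma a\,\xi\cdot e+o(a^2+|\xi|^2)
=\Big(\frac{\sigma(1+\gamma)}2+o(1)\Big)a^2+O\big(|a||\zeta|+|\zeta|^2\big).
\]
Both $a$ and $\xi$ are $o(\sqrt t)$, hence so is $\zeta$. We also have $|\zeta|\le C\lambda_t\ell/\sqrt t$, where $\ell:=|y-u\bar v|+|y_1|+\tau$. These two bounds give $|\zeta|^2\le o(1)\min(\ell^2/t,\lambda_t\ell)$. Setting
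\[
\chi:=\min\big(|y-u\bar v|^2/t,\ \lambda_t|y-u\bar v|\big),
\]
we conclude that
\begin{equation}\label{eq:Xi}
\Xi=\frac{\sigma(1+\gamma)}2\,a^2+o(1)\big(a^2+\chi+\lambda_t|y_1|+\tau\big).
\end{equation}

\medskip
\noindent{\bf \# Step 3: the upper bound.}

\medskip
\noindent We restrict \eqref{eq:mainterm} to $E_{\eps_t}$, bound $\Theta$ by $1$, and insert (H2), \eqref{eq:exponent} and \eqref{eq:Xi}. We then perform the three integrations in turn.

By \eqref{eq:mgf}, the measure $\tilde\nu_u:=e^{p\cdot y-uh}\nu_u$ has mass $1+o(1)$. For $|p'|\le\lambda_t$ and $u\le t$, Lemma \ref{lem:spectral} also gives $\int e^{p'\cdot(y-u\bar v)}d\tilde\nu_u\le2e^{Ct|p'|^2}$. Markov's inequality in each coordinate direction, optimized in $p'$, yields $\int e^{c\chi}d\tilde\nu_u\le C$. Hence $\int e^{o(1)\chi}d\tilde\nu_u\to1$, uniformly in $u\le t$.

The integral in $s$ is Gaussian, and is asymptotic to $\sqrt{2\pi s_t/(\sigma(1+\gamma))}$.

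It remains to integrate $\mathsf w:=\exp\big(p\cdot y_1+o(1)(\lambda_t|y_1|+\tau)\big)$ against $\mu$. This weight tends to $1$ locally uniformly. We bound $e^{4\lambda_t|y|}$ by a finite sum of terms $e^{5\lambda_te'\cdot y}$ with $|e'|=1$. Then \eqref{eq:mgf} gives $\int e^{4\lambda_t|y_1|}P_R\,dy_1\le Ce^{o(1)\tau}$. By Lemma \ref{lem:crude}, $\int P_R\,dy_1\le Ce^{-r\tau/2}$. The Cauchy-Schwarz inequality now shows that
\[
\int\mathsf w^{3/2}\,d\mu\le C+C\int_0^\infty e^{-r\tau/4+o(1)\tau}\,d\tau\le C.
\]
The measures $\mu$ are dominated by a fixed finite measure, and their masses tend to $m$. Hence $\int\mathsf w\,d\mu\to m$. Multiplying the three factors, we obtain
\[
\rho(t,x)\le(1+o(1))\,\sigma s_t^{-n}c_Mv_t^b\,e^{-\varphi(t,x)}\sqrt{\frac{2\pi s_t}{\sigma(1+\gamma)}}\;m=(1+o(1))K(t,x).
\]

\medskip
\noindent{\bf \# Step 4: the lower bound.}

\medskip
\noindent All trajectories contribute nonnegatively to \eqref{eq:FK}. We keep only the part of \eqref{eq:mainterm} where $|a|$, $\chi$, $\tau$ and $|y_1|$ are at most a fixed $L$. There $\zeta\to0$, so Step 2 applies. By the computations of Step 3, if $\Theta$ is replaced by $1$, this part is at least $(1-\eps_L-o(1))K$, where $\eps_L\to0$ as $L\to\infty$. It is thus enough to prove that, uniformly over these trajectories,
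\begin{equation}\label{eq:kill}
r\int_\tau^t\rho(\theta,\omega_\theta)\,d\theta\le6K(t,x)+o(1).
\end{equation}

We first consider the fast flight. We have $D(sv)/s\to\sigma/\beta>\sigma$, so by concavity $D(\theta v)\ge\sigma\theta$ for $0\le\theta\le s$. Lemma \ref{lem:crude}, with a small $\eps$, gives
\[
\rho(\tau+\theta,y_1+\theta v)\le C_L\,e^{(r+\eps)\theta-(1-\eps)D(\theta v)}\le C_L\,e^{-\theta/2}.
\]
The middle expression tends to zero for each fixed $\theta>0$. By dominated convergence, the fast flight contributes $o(1)$ to \eqref{eq:kill}.

After the fast flight, $|\omega_\theta-x|\le R(t-\theta)$. Since $RD(x)/|x|\to r/10$, concavity gives $D(\omega_\theta)\ge D(x)-\frac r5(t-\theta)$. By Lemma \ref{lem:crude},
\[
\rho(\theta,\omega_\theta)\le e^{o(t)-r(t-\theta)/2}.
\]
So there is $\eps'_t\to0$ such that these times contribute $o(1)$ as long as $t-\theta\ge\eps_t't$. For the remaining times, $\theta\sim t$ and $|\omega_\theta|\sim x_\theta$. We apply the upper bound of Step 3, Lemma \ref{lem:phase}(i) and $\lambda_tR\le r/10$. This gives
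\[
\rho(\theta,\omega_\theta)\le2K(\theta,\omega_\theta)\le3K(t,x)\,e^{-r(t-\theta)/2}.
\]
Integrating in $\theta$ proves \eqref{eq:kill}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}: convergence of the macroscopic density}

We saw in Lemma \ref{lem:crude} that $0<m<\infty$. Let $z(t,x):=\lambda_t(|x|-Y(t))$. By Lemma \ref{lem:phase}(ii), $K=e^{-z+o(1)}$ wherever $z$ is bounded. By Lemma \ref{lem:phase}(i),
\begin{equation}\label{eq:speed}
\lambda_t\big(Y(t+\theta)-Y(t)\big)\to r\theta\quad\text{locally uniformly in }\theta.
\end{equation}
It suffices to consider sequences $(t^k,x^k)$ with $t^k\to\infty$ and $z(t^k,x^k)\to z_0\in[-\infty,+\infty]$, and to prove that $\rho(t^k,x^k)\to1/(1+e^{z_0})$.

\medskip
\noindent{\bf \# First case: $z_0\in\R$.}

\medskip
\noindent Let $g_k(\theta,y,v):=g(t^k+\theta,x^k+y,v)$, and define $\rho_k$ likewise. Let $\Phi(\theta):=1/(1+e^{z_0-r\theta})$, which is a bounded solution of $\Phi'+\sigma\Phi=F(\Phi,\Phi)$. By Proposition \ref{prop:edge} and \eqref{eq:speed}, at every $(\theta,y)$,
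\[
\limsup_k\rho_k\le e^{r\theta-z_0},\qquad\limsup_k\big|\rho_k-e^{r\theta-z_0}\big|\le Ce^{2r\theta}.
\]
We insert these bounds in the Duhamel formula for \eqref{eq:g1} and use Fatou's lemma. This gives first $\limsup_kg_k\le e^{r\theta-z_0}$, and then
\begin{equation}\label{eq:Cstar}
\limsup_k|g_k(\theta,y,v)-\Phi(\theta)|\le C_*e^{2r\theta}\quad\text{for all }(\theta,y,v),
\end{equation}
with some finite $C_*\ge0$. Take the smallest such $C_*$. The same bound holds for $\rho_k$. By the Duhamel formula for \eqref{eq:g2}, the left-hand side of \eqref{eq:Cstar} is then at most
\[
(\sigma+r)\,C_*\int_0^\infty e^{-\sigma s}e^{2r(\theta-s)}\,ds=\frac{\sigma+r}{\sigma+2r}\,C_*e^{2r\theta}.
\]
Hence $C_*=0$, and $\rho(t^k,x^k)\to\Phi(0)$.

\medskip
\noindent{\bf \# Second case: $z_0=+\infty$.}

\medskip
\noindent After extraction, $|x^k|/x_{t^k}$ has a limit in $[1,+\infty]$. If this limit exceeds $1$, Lemma \ref{lem:crude} shows that $\rho(t^k,x^k)\to0$. If it equals $1$, then $K(t^k,x^k)\to0$, because $K$ decreases with $|x|$. We conclude by Proposition \ref{prop:edge}.

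\medskip
\noindent{\bf \# Third case: $z_0=-\infty$.}

\medskip
\noindent We first show that $\rho$ is bounded below behind the front. For every $\kappa>0$, we have $(\sigma-rg)\rho\ge\sigma\min(\rho,\kappa)-r\kappa g$. So \eqref{eq:g1} gives
\[
\rho\ge\sigma\,(e^{-r\kappa s}j)*\min(\rho,\kappa).
\]
Since $\sigma>1$, we can fix $L$ such that $\sigma\int_{1/L}^L\int_{B(0,L)}j>1$. For all small $\kappa$, it follows that
\begin{equation}\label{eq:persist}
\rho\ge\kappa\ \text{ on }[t-L,t-1/L]\times B(x,L)\quad\Longrightarrow\quad\rho(t,x)\ge\kappa.
\end{equation}
By \eqref{eq:speed} and the first case, there are $C_1$ and $t_0$ such that the following holds for $t\ge t_0$. If $z(t,x)\le-C_1$, the cylinder in \eqref{eq:persist} lies in $\{z\le0\}$. If $-C_1\le z(t,x)\le0$, then $\rho(t,x)\ge1/4$.

For $t_0$ large, Lemma \ref{lem:cheap} and $\rho\ge\Gamma*\rho$ show that $\rho\ge\kappa$ on the bounded set $\{z\le0,\ t_0\le t\le t_0+L\}$, for some small $\kappa\in(0,1/4)$. An induction in time steps of length $1/L$, based on \eqref{eq:persist}, gives $\rho\ge\kappa$ on $\{z\le0,\ t\ge t_0\}$.

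Finally, by \eqref{eq:speed}, any cylinder of fixed size around $(t^k,x^k)$ lies in $\{z\le0\}$ for large $k$. We apply Lemma \ref{lem:growth} with a fixed velocity cutoff $R'$ and a time interval of fixed length $T$. This yields
\[
\limsup_k\frac1{\rho(t^k,x^k)}\le\frac r{r_{R'}}+\frac{2\sigma}\kappa\,e^{-r_{R'}T}.
\]
Letting $T\to\infty$ and then $R'\to\infty$, we obtain $\rho(t^k,x^k)\to1$. \qed

\begin{thebibliography}{99}

\bibitem{BC} E. Bouin and N. Caillerie. Spreading in kinetic reaction-transport equations in higher velocity dimensions. \emph{European J. Appl. Math.}, 30, 2019. arXiv:1705.02191.

\bibitem{BCal} E. Bouin and V. Calvez. A kinetic eikonal equation. \emph{C. R. Math. Acad. Sci. Paris}, 350, 2012.

\bibitem{BCGN} E. Bouin, V. Calvez, E. Grenier, and G. Nadin. Large-scale asymptotics of velocity-jump processes and nonlocal Hamilton-Jacobi equations. \emph{J. London Math. Soc.}, 108, 2023.

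\bibitem{BCN} E. Bouin, V. Calvez, and G. Nadin. Propagation in a kinetic reaction-transport equation: travelling waves and accelerating fronts. \emph{Arch. Ration. Mech. Anal.}, 217, 2015.

\bibitem{BGHP} E. Bouin, J. Garnier, C. Henderson, and F. Patout. Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels. \emph{SIAM J. Math. Anal.}, 50, 2018.

\bibitem{Bra} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.}, 44, 1983.

\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre. The influence of fractional diffusion in Fisher-KPP equations. \emph{Comm. Math. Phys.}, 320, 2013.

\bibitem{Cai} N. Caillerie. Large deviations of a velocity jump process with a Hamilton-Jacobi approach. \emph{C. R. Math. Acad. Sci. Paris}, 355, 2017.

\bibitem{Cov} J. Coville. Singular measure as principal eigenfunction of some nonlocal operators. \emph{Appl. Math. Lett.}, 26, 2013.

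\bibitem{CHS} C. M. Cuesta, S. Hittmeir, and C. Schmeiser. Traveling waves of a kinetic transport model for the KPP-Fisher equation. \emph{SIAM J. Math. Anal.}, 44, 2012.

\bibitem{DG} P. Dyszewski and N. Gantert. The extremal point process for branching random walk with stretched exponential displacements. Preprint, 2022.

\bibitem{DGH} P. Dyszewski, N. Gantert, and T. H\"ofelsauer. The maximum of a branching random walk with stretched exponential tails. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59, 2023.

\bibitem{Gan} N. Gantert. The maximum of a branching random walk with semiexponential increments. \emph{Ann. Probab.}, 28, 2000.

\bibitem{Gar} J. Garnier. Accelerating solutions in integro-differential equations. \emph{SIAM J. Math. Anal.}, 43, 2011.

\bibitem{GM} G. Gradenigo and S. N. Majumdar. A first-order dynamical transition in the displacement distribution of a driven run-and-tumble particle. \emph{J. Stat. Mech. Theory Exp.}, 2019.

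\bibitem{HR} F. Hamel and L. Roques. Fast propagation for KPP equations with slowly decaying initial conditions. \emph{J. Differential Equations}, 249, 2010.

\bibitem{Nag} A. V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I. \emph{Theory Probab. Appl.}, 14, 1969.

\bibitem{Pit} E. J. G. Pitman. Subexponential distribution functions. \emph{J. Austral. Math. Soc. Ser. A}, 29, 1980.

\bibitem{Sch} H. R. Schwetlick. Travelling fronts for multidimensional nonlinear transport equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 17, 2000.

\end{thebibliography}
\end{document}
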